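\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\score}{score}
\newcommand{\genthiele}{\textsc{Generalized Thiele}}
\newcommand{\thiele}{\textsc{Thiele}}

\title{Near-Linear-Time Algorithm for Thiele Voting Rules with\\
Interval and Circular Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a purely combinatorial algorithm that computes a winning committee under any Generalized Thiele rule on Voter Interval and Candidate Interval profiles. For $n$ voters and $m$ candidates it uses $O(nm\log^5(n+m))$ arithmetic operations, which is nearly linear in the size of the approval matrix, whatever the weights and the committee size. This answers a question of Manurangsi and Sornat (2026). Given a suitable ordering, the same bound holds on a new domain that contains all circular-arc profiles and all linearly consistent profiles, for which Avramidis, Lassota, Schmidt-Kraepelin and Vetta (2026) gave an algorithm based on linear programming.

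The main ingredient is a relaxation of the Thiele score that depends only on prefix counts of the committee and has the same maximum as the true score. Maximizing it is the dual of a single minimum-cost circulation problem.

The linearly consistent domain is the intersection of the possibly single-crossing domain and the totally balanced domain. We show that tractability extends to neither of them: on each, every Thiele rule with strictly decreasing weights, including Proportional Approval Voting, is NP-hard.
\end{abstract}

\section{Introduction}

In an approval-based committee election, each voter names the candidates she accepts, and $k$ candidates must be chosen~\cite{LS23}. A Thiele rule is given by a non-increasing sequence of weights. A voter who approves $s$ committee members receives the sum of the first $s$ weights, and the rule maximizes the total. Approval Voting (AV), Proportional Approval Voting (PAV) and the Chamberlin--Courant rule (CC) are all of this form. Apart from AV, these rules are NP-hard to compute~\cite{AGG15,SFL16}, which has motivated their study on structured profiles.

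Elkind and Lackner~\cite{EL15} introduced the Candidate Interval (CI) and Voter Interval (VI) domains. Peters~\cite{Pet18} solved the CI case with a totally unimodular linear program, and Peters and Lackner~\cite{PL20} extended this to candidates on a circle. For VI, only special rules and parameterized algorithms~\cite{EL15,LS26} were available until two independent papers appeared in 2026. Manurangsi and Sornat~\cite{MS26} proved that the optimal score is concave in $k$. They combined this with a binary search over a Lagrange multiplier, solving a linear program at each step. Avramidis, Lassota, Schmidt-Kraepelin and Vetta~\cite{ALSV26} showed that the standard linear program has an integral optimum on every domain whose domination-free subprofiles are CI. This covers the Linearly Consistent (LC) domain of Pierczy\'nski and Skowron~\cite{PS22}, which contains both VI and CI. They also proved NP-hardness for a tree-based generalization of interval profiles.

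All of these polynomial-time algorithms for general Thiele rules call a linear programming solver. Manurangsi and Sornat asked whether VI and CI admit purely combinatorial algorithms. It is also natural to ask how fast such an algorithm can be, and how far beyond LC the problem remains tractable.

\subsection{Our Contribution}

We introduce \emph{Circularly Consistent} profiles (Definition~\ref{def:circ}). They include all LC profiles, and all profiles in which voters and candidates are arcs of a circle and approval means intersection. Our main result (Theorem~\ref{thm:main}) is a deterministic combinatorial algorithm for Generalized Thiele rules on this domain that uses
\[
  O\big(nm\log^5(n+m)\big)
\]
arithmetic operations. The bound does not depend on $k$ or on the weights, so the algorithm is strongly polynomial. Up to the logarithmic factor, it is the cost of reading the approval matrix. The algorithm takes an arrangement of the candidates that witnesses membership in the domain. For VI, CI and their circular versions, this arrangement can be found within the same bound. Without an arrangement, the problem is still solvable in polynomial time (Corollary~\ref{cor:lp}).

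The structural result behind the algorithm is in Section~\ref{sec:exact}. We replace the number of representatives of each voter by an upper bound that depends only on prefix counts of the committee, and we prove that the optimum does not change. In Section~\ref{sec:alg} we express the relaxed objective by difference constraints on a network with only $O((n+m)\log m)$ adjacent pairs of nodes. We then show that cost scaling solves it with $\min(n,m)\cdot\log^{O(1)}(n+m)$ blocking flows.

In Section~\ref{sec:hard} we consider the two classical domains whose intersection is LC: possibly single-crossing profiles and totally balanced profiles. CC can be computed in polynomial time on both~\cite{SYFE15,CW23,BL86}, so one might expect the same of every Thiele rule. We prove that PAV, and indeed every rule with strictly decreasing weights, is NP-hard on each of them (Theorem~\ref{thm:hard}).

\paragraph{Relation to Earlier Techniques.}
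Exchanging a candidate for one that dominates it is the key step of~\cite{ALSV26}. Their rounding, combined with~\cite{PL20}, would also give an algorithm based on linear programming for our domain. We do not claim that our domain contains every class to which their rounding applies. What is new in Theorem~\ref{thm:main} is the network formulation and the running time.

Prefix sums are a classical way to turn circular-ones constraints into difference constraints~\cite{BOR80}. The appendix of~\cite{MS26} describes a circulation for the Lagrangian subproblem on VI profiles; our network is different and needs no multiplier. Our flow algorithm adapts the cost scaling of Goldberg and Tarjan~\cite{GT90}. It treats piecewise linear costs as in~\cite{AHO03}, and it charges iterations to a small set of nodes in the spirit of~\cite{AOST94}.

\section{Preliminaries}

Let $V$ be a set of $n$ voters and $C$ a set of $m\ge2$ candidates. Voter $v$ has the ballot $A_v\subseteq C$, and $V_c=\{v: c\in A_v\}$ is the set of supporters of $c$. Each voter has rational weights $w^v_1\ge w^v_2\ge\dots\ge0$. We put
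\[
  f_v(s)=\sum_{i=1}^s w^v_i,\qquad \score(W)=\sum_{v\in V}f_v(|A_v\cap W|).
\]
Given $1\le k\le m$, the \genthiele{} problem asks for a \emph{winning} committee, that is, a set $W\subseteq C$ of size $k$ with maximum score. We denote this maximum by $\thiele(k)$. In the \emph{$w$-Thiele rule}, all voters use the same sequence $w$. AV has $w_i=1$, PAV has $w_i=1/i$, and CC has $w=(1,0,0,\dots)$. Running times count arithmetic operations and comparisons, and all numbers that occur have polynomial length.

A profile is
\begin{itemize}
\item \emph{VI} if the voters can be ordered so that every $V_c$ is an interval, and \emph{CI} if the candidates can be ordered so that every $A_v$ is an interval;
\item \emph{LC} if the voters and the candidates can be ordered so that, whenever $u$ precedes $v$ and $c$ precedes $d$, the approvals $d\in A_u$ and $c\in A_v$ imply $c\in A_u$;
\item \emph{circular-arc} if every voter and every candidate can be assigned a closed arc of a circle so that $c\in A_v$ exactly when the two arcs intersect.
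\end{itemize}
Taking the voters, or the candidates, to be single points shows that circular-arc profiles include VI, CI and the circular versions of both.

An \emph{arrangement} consists of an enumeration $c_1,\dots,c_m$ of $C$, extended periodically by $c_{j+m}=c_j$, and a \emph{cut} $a_v\in\{0,\dots,m-1\}$ for each voter. Let $b_v=a_v+m$. The integer interval $(a_v,b_v]$ is the \emph{window} of $v$. Every candidate occupies exactly one position in each window. For $Y\subseteq C$, let $Y(i,j]$ be the number of positions $p\in(i,j]$ with $c_p\in Y$.

\begin{definition}\label{def:circ}
An arrangement is \emph{consistent} if, for every voter $v$ and all positions $i<j$ in the window of $v$,
\begin{equation}\label{eq:cons}
  c_i\in A_v\ \text{ and }\ c_j\notin A_v\quad\Longrightarrow\quad V_{c_j}\subseteq V_{c_i}.
\end{equation}
A profile is \emph{Circularly Consistent} if it has a consistent arrangement.
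\end{definition}

\begin{proposition}\label{prop:domains}
LC profiles and circular-arc profiles are Circularly Consistent.
\end{proposition}
\begin{proof}
For an LC profile, enumerate the candidates in their LC order. Let the window of $v$ end with the last candidate $d$ that $v$ approves, or anywhere if $A_v=\emptyset$. If the premise of~\eqref{eq:cons} holds, then $c_i,c_j,d$ appear in this order in the LC order. Let $u\in V_{c_j}$. If $v$ preceded $u$, then $d\in A_v$ and $c_j\in A_u$ would imply $c_j\in A_v$. So $u$ precedes $v$, and then $c_j\in A_u$ and $c_i\in A_v$ imply $c_i\in A_u$.

For a circular-arc profile on a circle of length $1$, enumerate the candidates clockwise by the starting points of their arcs. Let $[\alpha,\beta]$ be the arc of $v$. Unroll the circle so that all candidate arcs start in $(\beta-1,\beta]$, and let the window of $v$ list them from left to right. Then $v$ approves exactly the candidates whose arcs end at or after $\alpha$. Under the premise of~\eqref{eq:cons}, the arc of $c_j$ starts no earlier and ends earlier than the arc of $c_i$. It is therefore contained in that arc, and $V_{c_j}\subseteq V_{c_i}$.
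\end{proof}

The proof constructs the arrangement from the ordering or from the arcs. For VI, CI and their circular versions, these can be found in linear time~\cite{BL76}. For LC, an ordering can be found in polynomial time, because LC profiles are the interval containment bigraphs~\cite{ALSV26}, also known as two-directional orthogonal ray graphs~\cite{STU10}. The new domain is strictly larger than LC. For example, three voters who approve the three pairs of three candidates form a circular-arc profile that is domination-free and not CI.

From now until Section~\ref{sec:hard}, we fix a consistent arrangement.

\begin{lemma}\label{lem:nested}
If an interval $I$ of positions lies in the windows of both $u$ and $v$, then the ballots of $u$ and $v$, restricted to $I$, are nested.
\end{lemma}
\begin{proof}
Otherwise there are $i<j$ in $I$ such that one of the two voters approves $c_i$ but not $c_j$, and the other approves $c_j$ but not $c_i$. This contradicts~\eqref{eq:cons} for the first voter.
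\end{proof}

\paragraph{Blocks.}
After a rotation, we may assume that some cut equals $0$. Let $T$ be the set of integers in $[0,2m]$ that are congruent modulo $m$ to a cut. A \emph{block} is an interval $(t,t']$ between consecutive elements of $T$. Note that
\begin{equation}\label{eq:T}
  |T|\le 2\min(n,m)+1.
\end{equation}
Every window contains a copy of every block. By Lemma~\ref{lem:nested}, the ballots restricted to a block form a chain under inclusion, and hence so do the sets $V_c$ of the candidates in that block. We sort each block by non-increasing $|V_c|$. This preserves~\eqref{eq:cons}: inside a block, earlier candidates now have larger supporter sets, and candidates from different blocks keep their relative order in every window. After sorting, \emph{every voter approves a prefix of every block}.

\section{Exactness of the Relaxed Objective}\label{sec:exact}

For a committee $W$ of size $k$, a voter $v$ and $a_v\le t\le b_v$, let
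\[
  g_{v,W}(t)=A_v(a_v,t]+W(t,b_v].
\]
Each member of $A_v\cap W$ is counted by one of the two terms, so $g_{v,W}(t)\ge|A_v\cap W|$. We define the \emph{relaxed count} and the \emph{relaxed score} by
\[
  \rho_v(W)=\min_{t\in T\cap[a_v,b_v]}g_{v,W}(t),\qquad \Phi(W)=\sum_{v\in V}f_v(\rho_v(W)).
\]
Then $0\le\rho_v(W)\le g_{v,W}(a_v)=k$ and $\Phi(W)\ge\score(W)$. The relaxed score depends only on how many members $W$ has in each block.

\begin{theorem}\label{thm:exact}
Among the committees of size $k$ that maximize $\Phi$, let $W$ be one that maximizes $\sum_{c\in W}|V_c|$. Then $W$ is winning, and $\Phi(W)=\score(W)=\thiele(k)$.
\end{theorem}

\begin{proof}
Call a pair of positions $i<j$ \emph{bad} if both lie in the window of some voter $u$ with $c_i\in A_u\setminus W$ and $c_j\in W\setminus A_u$.

\paragraph{Step 1: There Is No Bad Pair.}
Suppose otherwise. Choose a bad pair $(i,j)$ that minimizes $j-i$, and let $W'=(W\setminus\{c_j\})\cup\{c_i\}$. By~\eqref{eq:cons}, we have $V_{c_j}\subsetneq V_{c_i}$. To contradict the choice of $W$, it is therefore enough to prove that $\rho_v(W')\ge\rho_v(W)$ for every voter $v$.

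Fix $v$, and write $g=g_{v,W}$ and $g'=g_{v,W'}$. Let $i'$ and $j'$ be the positions of $c_i$ and $c_j$ in the window of $v$. If $j'<i'$, then $g'\ge g$ everywhere and we are done. So assume $i'<j'$. Then $j'-i'=j-i$, because both numbers lie in $(0,m)$ and they are congruent modulo $m$.

The functions $g$ and $g'$ agree outside $[i',j')$, so it remains to consider $t\in T\cap[i',j')$. Let $t^-$ be the largest element of $T$ below $i'$, and let $t^+$ be the smallest element of $T$ that is at least $j'$. Both lie in $[a_v,b_v]$ and outside $[i',j')$. We use the identity
\begin{equation}\label{eq:incr}
  g'(p)-g'(p-1)=\mathbf 1[c_p\in A_v]-\mathbf 1[c_p\in W'].
\end{equation}
\begin{itemize}
\item \textbf{Case 1: $c_i\in A_v$.} Since $v$ approves a prefix of each block, she approves every position in $(t^-,i']$. No position $p$ strictly between $i'$ and $j'$ has $c_p\in W\setminus A_v$, because $(i',p)$ would be a shorter bad pair. Hence~\eqref{eq:incr} is non-negative for $t^-<p<j'$, and $g'(t)\ge g'(t^-)=g(t^-)\ge\rho_v(W)$.
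\item \textbf{Case 2: $c_i\notin A_v$.} Then $c_j\notin A_v$ as well, so $v$ approves no position in $[j',t^+]$. No position $p$ strictly between $i'$ and $j'$ has $c_p\in A_v\setminus W$, because $(p,j')$ would be a shorter bad pair. Hence~\eqref{eq:incr} is non-positive for $i'<p\le t^+$, and $g'(t)\ge g'(t^+)=g(t^+)\ge\rho_v(W)$.
\end{itemize}
Thus $\rho_v(W')\ge\rho_v(W)$, as required.

\paragraph{Step 2: The Relaxed Counts Are Exact.}
Fix $v$. If $W\subseteq A_v$, then $g_{v,W}(a_v)=k=|A_v\cap W|$. Otherwise, let $j$ be the last position in the window of $v$ with $c_j\in W\setminus A_v$, and let $t$ be the right end of its block. Voter $v$ approves no position in $[j,t]$. By Step~1, every candidate she approves before $j$ belongs to $W$. By the choice of $j$, she approves every member of $W$ after $t$. Hence $g_{v,W}(t)=|A_v\cap W|$.

In both cases $\rho_v(W)=|A_v\cap W|$. So $\score(W)=\Phi(W)\ge\Phi(W'')\ge\score(W'')$ for every committee $W''$ of size $k$.
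\end{proof}

\section{Near-Linear-Time Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
Given a profile with a consistent arrangement, \genthiele{} can be solved by a deterministic combinatorial algorithm with $O(nm\log^5(n+m))$ arithmetic operations.
\end{theorem}

We first state the network problem to which we reduce. A \emph{network} is a directed multigraph without isolated nodes, in which each arc $e$ has an integer cost $\gamma_e$ and a capacity $u_e\in\mathbb Z_{\ge0}\cup\{\infty\}$. A \emph{potential} $\pi$ assigns a real number to each node. Its \emph{penalty} is
\[
  P(\pi)=\sum_{e=(p,q)}u_e\cdot\max(0,\ \pi_q-\pi_p-\gamma_e),
\]
where $\infty\cdot0=0$. In other words, the arc $(p,q)$ asks for $\pi_q-\pi_p\le\gamma_e$ and charges $u_e$ per unit of violation. The arcs are partitioned into \emph{bundles}. A bundle is either a single arc or a set of parallel arcs with finite capacities and distinct costs, listed in order of cost.

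\begin{lemma}\label{lem:flow}
Consider a network with $M\ge2$ arcs in $\mu$ bundles and costs of absolute value at most $\Gamma\ge1$. Let $X$ be a non-empty set of nodes such that an arc has finite capacity if and only if its tail lies in $X$. Suppose that the infinite arcs form no directed cycle, and no directed path with more than $h\ge1$ arcs. Then an integral potential that minimizes $P$ over all real potentials can be found with
\[
  O\big(M+|X|\,h^2\mu\log M\log(M\Gamma)\big)
\]
arithmetic operations.
\end{lemma}

We prove the lemma after deriving the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying by a common denominator, we may assume that the weights $w^v_1,\dots,w^v_k$ are integers. Let $K=nm+1$. By Theorem~\ref{thm:exact}, it suffices to maximize
\begin{equation}\label{eq:obj}
  K\cdot\Phi(W)+\sum_{c\in W}|V_c|
\end{equation}
over committees of size $k$. For given numbers of members in the blocks, the first term is fixed, and the second is largest when $W$ takes a prefix of each block. So we consider only such committees. Below, we use the same symbol for a node and for its potential.

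\paragraph{Prefix Counts.}
Let $X=\{x_t:t\in T\}$. We impose the constraints
\begin{equation}\label{eq:feas}
  0\le x_{t'}-x_t\le t'-t\ \text{ for each block }(t,t']\subseteq(0,m],\qquad
  x_{t+m}-x_t=k\ \text{ for each }t\in T\cap[0,m].
\end{equation}
Each inequality is represented by one arc, and each equality by two. These arcs have a large finite capacity $U$, chosen below. An integral solution $x$ of~\eqref{eq:feas} defines the committee $W_x$ that takes the first $x_{t'}-x_t$ candidates of each block $(t,t']$. It has size $k$, and $W_x(t,t']=x_{t'}-x_t$ for all $t<t'$ in $T$. Every committee that takes a prefix of each block arises in this way. By the definition of the relaxed count,
\begin{equation}\label{eq:rho}
  \rho_v(W_x)=x_{b_v}-\max_{t\in T\cap[a_v,b_v]}\big(x_t-A_v(a_v,t]\big).
\end{equation}

\paragraph{Computing the Maxima.}
We add a node $z_v$ for each voter to represent the maximum in~\eqref{eq:rho}. Joining $z_v$ to every $x_t$ would need too many arcs, so the voters share intermediate nodes, as in a range tree.

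Build a balanced binary tree whose leaves are the blocks of $(0,2m]$, and identify each tree node with the union of the blocks below it. For a tree interval $I$ and an integer $s$, create a node $y_{I,s}$ if some voter whose window contains $I$ approves exactly $s$ positions of $I$. By Lemma~\ref{lem:nested}, all such voters approve the same positions of $I$. We add the following arcs, all of infinite capacity.
\begin{itemize}
\item If $I=(t,t']$ is a block, there is an arc from $y_{I,s}$ to $x_{t'}$ of cost $s$.
\item Suppose $I$ has left child $I_1$ and right child $I_2$, and $s_1$ of the $s$ approved positions lie in $I_1$. There are arcs from $y_{I,s}$ to $y_{I_1,s_1}$ of cost $0$, and to $y_{I_2,s-s_1}$ of cost $s_1$.
\item There is an arc from $z_v$ to $x_{a_v}$ of cost $0$. For each of the $O(\log m)$ maximal tree intervals $I=(t,t']$ inside the window of $v$, there is an arc from $z_v$ to $y_{I,A_v(t,t']}$ of cost $A_v(a_v,t]$.
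\end{itemize}
These arcs form an acyclic graph of depth $O(\log m)$. By induction on the tree, the nodes of $X$ that $z_v$ reaches in this graph are the $x_t$ with $t\in T\cap[a_v,b_v]$, and the path to $x_t$ has cost $A_v(a_v,t]$. So every potential of finite penalty satisfies
\begin{equation}\label{eq:z}
  z_v\ge\max_{t\in T\cap[a_v,b_v]}\big(x_t-A_v(a_v,t]\big).
\end{equation}
For any given $x$, equality holds for all voters at once if we process the other nodes from the bottom up and give each the least value its outgoing arcs allow.

\paragraph{Encoding the Objective.}
Let $d_1\ge\dots\ge d_\ell\ge d_{\ell+1}=0$ be integers. A \emph{bundle for $(d_1,\dots,d_\ell)$} from $p$ to $q$ has $\ell$ arcs, of which the $s$-th has cost $-s$ and capacity $d_s-d_{s+1}$. With $\sigma=\pi_p-\pi_q$, its penalty is
\[
  \sum_{s=1}^{\ell}(d_s-d_{s+1})\max(0,s-\sigma).
\]
This is non-increasing in $\sigma$, and for $\sigma\in\{0,\dots,\ell\}$ it equals $\sum_{s>\sigma}d_s$. We add
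\begin{itemize}
\item for each voter $v$, a bundle for $(Kw^v_1,\dots,Kw^v_k)$ from $x_{b_v}$ to $z_v$;
\item for each block $(t,t']\subseteq(0,m]$, a bundle for $(|V_{c_{t+1}}|,\dots,|V_{c_{t'}}|)$ from $x_{t'}$ to $x_t$.
\end{itemize}
Fix an integral solution $x$ of~\eqref{eq:feas}. By~\eqref{eq:rho} and~\eqref{eq:z}, the least penalty of a potential extending $x$ equals a constant minus the value of~\eqref{eq:obj} at $W_x$. This penalty is at most $m$ times the total capacity of the voter and block bundles. Let $U$ exceed that bound by one. Then every integral minimizer of $P$ satisfies~\eqref{eq:feas}, so it yields a committee $W_x$ that maximizes~\eqref{eq:obj}.

\paragraph{Running Time.}
A tree interval $I$ gives at most $|I|+1$ nodes $y_{I,s}$, so each level of the tree gives $O(m)$ nodes. The network therefore has $\mu=O((n+m)\log m)$ bundles and $M=O(nm+\mu)$ arcs. Using prefix sums of the ballots, we can build it by going once through all pairs of a voter and a tree interval. Lemma~\ref{lem:flow} applies with $\Gamma=m$ and $h=O(\log m)$. By~\eqref{eq:T},
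\[
  |X|\,\mu=O\big(\min(n,m)\,(n+m)\log m\big)=O(nm\log m),
\]
and the claimed bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
A \emph{pseudoflow} $\varphi$ satisfies $0\le\varphi_e\le u_e$ on every arc. The \emph{excess} of a node is its inflow minus its outflow. We speak of \emph{excess nodes} and \emph{deficit nodes} according to its sign. A \emph{circulation} has neither.

An arc $e=(p,q)$ gives a \emph{residual} arc $(p,q)$ of cost $\gamma_e$ if $\varphi_e<u_e$, and a residual arc $(q,p)$ of cost $-\gamma_e$ if $\varphi_e>0$. A residual arc $(p,q)$ of cost $\gamma$ has \emph{reduced cost} $\gamma+\pi_p-\pi_q$, and it is \emph{admissible} if this is negative. The pair $(\varphi,\pi)$ is \emph{$\varepsilon$-optimal} if all reduced costs are at least $-\varepsilon$.

For every circulation $\varphi$ and every potential $\pi$,
\[
  P(\pi)\ge\sum_{e=(p,q)}\varphi_e(\pi_q-\pi_p-\gamma_e)=-\sum_e\gamma_e\varphi_e,
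\]
with equality if $(\varphi,\pi)$ is $0$-optimal. So it suffices to find a $0$-optimal pair consisting of a circulation and an integral potential.

\paragraph{Step 1: The Scaling Phases.}
Start with $\varphi=0$, $\pi=0$, and $\varepsilon$ equal to the least power of two that is at least $\Gamma$. Each phase halves $\varepsilon$ and then turns a $2\varepsilon$-optimal circulation into an $\varepsilon$-optimal one, as follows.
\begin{enumerate}
\item Raise each $\pi_p$ by $2\varepsilon$ times the number of arcs on a longest path of infinite arcs starting at $p$. Now every infinite arc has non-negative reduced cost in its forward direction. Call the current pair $(\varphi^0,\pi^0)$. It is $(2h+2)\varepsilon$-optimal.
\item Saturate all admissible arcs. They all have finite residual capacity.
\item While an excess node exists, perform the following \emph{iteration}. Lower $\pi$ by $\varepsilon$ on the set $S$ of nodes reachable from excess nodes along admissible arcs. Then send a blocking flow along admissible arcs from the excess nodes to the deficit nodes, with supplies and demands given by their excesses and deficits.
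\end{enumerate}
After item~2 there are no admissible arcs. When $\pi$ is lowered on $S$, the residual arcs leaving $S$ had non-negative reduced cost, so $\varepsilon$-optimality is preserved. The residual arcs entering $S$ get non-negative reduced cost, so the admissible graph stays acyclic. Sending flow along admissible arcs creates no new admissible arc.

After a blocking flow, no admissible path leads from an excess node to a deficit node. Thus $S$ never contains a deficit node. Moreover, an iteration creates no new excess or deficit nodes. Consequently, after $d$ iterations of a phase, every excess node $p$ and every deficit node $q$ satisfy
\begin{equation}\label{eq:drop}
  \pi_p=\pi^0_p-d\varepsilon,\qquad \pi_q=\pi^0_q.
\end{equation}

\paragraph{Step 2: A Phase Has $O(|X|h^2)$ Iterations.}
Let $\varphi$ be the pseudoflow after $d$ iterations, and suppose that $p$ is an excess node. The infinite arcs form an acyclic graph. So the restriction of $\varphi$ to them decomposes into flows on directed paths, with no node being both the start of one path and the end of another. Decompose the restriction of $\varphi^0$ in the same way. All paths of $\varphi^0$ end in $X$, because $\varphi^0$ is a circulation and no finite arc leaves a node outside $X$.

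Form an auxiliary multigraph from the finite arcs and one \emph{shortcut} arc for each of these paths. A shortcut for a path of $\varphi$ carries the flow of that path under $\varphi$, and zero under $\varphi^0$. Shortcuts for paths of $\varphi^0$ are treated symmetrically. This does not change any excess. By flow decomposition of $\varphi^0-\varphi$, the auxiliary graph has a simple path from $p$ to some deficit node $q$ that traverses arcs with $\varphi^0>\varphi$ forwards and arcs with $\varphi^0<\varphi$ backwards.

If an arc of this path has both ends outside $X$, it is a shortcut of $\varphi$, traversed backwards. Two such arcs cannot be consecutive, because their common node would start one path of $\varphi$ and end another. So at most two consecutive nodes of the path lie outside $X$, and the path has at most $3|X|+1$ arcs.

Expanding the shortcuts gives a walk $Q$ from $p$ to $q$ with $|Q|\le(3|X|+1)h$ arcs. The walk is residual for $\varphi$, and its reverse is residual for $\varphi^0$. For the expanded shortcuts, this holds because an infinite arc is always residual forwards, and is residual backwards when it carries flow. Summing reduced costs along $Q$ and along its reverse gives
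\[
  \gamma(Q)+\pi_p-\pi_q\ge-\varepsilon|Q|,\qquad
  -\gamma(Q)+\pi^0_q-\pi^0_p\ge-(2h+2)\varepsilon|Q|.
\]
Adding these inequalities and using~\eqref{eq:drop}, we obtain $d\le(2h+3)|Q|=O(|X|h^2)$.

\paragraph{Step 3: Rounding the Potential.}
Stop after the first phase in which $1/\varepsilon$ exceeds the number of nodes. This takes $O(\log(M\Gamma))$ phases. All potentials are multiples of $\varepsilon$. Each node rules out only one value of $\theta\in\{0,\varepsilon,\dots,1-\varepsilon\}$ in the requirement that no $\pi_p+\theta$ be an integer, so a suitable $\theta$ exists. For a residual arc $(p,q)$ of cost $\gamma$,
\[
  \lfloor\pi_q+\theta\rfloor=\lfloor\pi_q+\theta-\varepsilon\rfloor\le\lfloor\pi_p+\theta\rfloor+\gamma.
\]
Hence $(\varphi,\lfloor\pi+\theta\rfloor)$ is $0$-optimal.

\paragraph{Step 4: Implementation.}
We keep every bundle filled from its cheapest arc upwards, and store only its total flow. The admissible arcs of a bundle in one direction then act as a single arc. Its residual capacity is found by binary search in precomputed prefix sums of the capacities. A blocking flow in an acyclic network with $O(\mu)$ arcs takes $O(\mu\log\mu)$ operations~\cite{ST83}. So items~1 and~2, and each iteration, take $O(\mu\log M)$ operations. Multiplying by the numbers of iterations and phases gives the stated bound.

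Finally, all flow values are integers. The circulation at the start of a phase is bounded on each arc by the total finite capacity, and the iterations only route the excess created in item~2. Hence all numbers have polynomial length.
\end{proof}

The same network extends the concavity of the optimal score proved in~\cite{MS26}, and the integrality result of~\cite{ALSV26}, to the new domain.

\begin{corollary}\label{cor:lp}
Extend each $f_v$ by linear interpolation. On a Circularly Consistent profile,
\begin{equation}\label{eq:lp}
  \thiele(k)=\max\Big\{\sum_{v\in V}f_v\Big(\sum_{c\in A_v}\xi_c\Big):\ \xi\in[0,1]^C,\ \sum_{c\in C}\xi_c=k\Big\}.
\end{equation}
In particular, $\thiele(k)$ is concave in $k$, and a winning committee can be found in polynomial time even if no arrangement is given.
\end{corollary}
\begin{proof}
Remove the block bundles from the network. By Lemma~\ref{lem:flow} and Theorem~\ref{thm:exact}, the least penalty of a real potential is then $K(\sum_vf_v(k)-\thiele(k))$. Given a feasible $\xi$, let $x_t=\sum_{j=1}^t\xi_{c_j}$, which satisfies~\eqref{eq:feas}, and make~\eqref{eq:z} tight. Then $x_{b_v}-z_v\ge\sum_{c\in A_v}\xi_c$ for all $v$. So the value of $\xi$ is at most $\thiele(k)$, which proves~\eqref{eq:lp}.

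The right-hand side of~\eqref{eq:lp} is concave in $k$, and it can be computed by linear programming. The domain is closed under deleting candidates. We can therefore repeatedly delete a candidate whose removal does not lower this value, until $k$ candidates remain.
\end{proof}

\section{Hardness Beyond Linear Consistency}\label{sec:hard}

A profile is \emph{totally balanced} if its bipartite voter--candidate approval graph has no induced cycle of length at least six. It is \emph{possibly single-crossing} if the voters can be ordered so that, for all candidates $c$ and $d$, one of the sets $V_c\setminus V_d$ and $V_d\setminus V_c$ entirely precedes the other. Equivalently, the ballots are initial segments of single-crossing rankings~\cite{EL15,CW23}.

In graph terms, these two domains are the chordal bigraphs and the cocomparability bigraphs. Their intersection is the class of interval containment bigraphs~\cite{HHLM20}, which is LC~\cite{ALSV26}. This identity motivates the next theorem but is not used in its proof.

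\begin{theorem}\label{thm:hard}
Fix weights $w_1>w_2>\dots>0$. Computing a winning committee under the $w$-Thiele rule is NP-hard on totally balanced profiles, and it is NP-hard on possibly single-crossing profiles.
\end{theorem}

\begin{proof}
We use an intermediate problem. A \emph{quota instance} consists of a profile, a size $k$, and an integer \emph{quota} $t_v\ge0$ for each voter. A \emph{solution} is a committee $W$ of size $k$ with $|A_v\cap W|\in\{t_v,t_v+1\}$ for all $v$. We can require $|Y\cap W|=t$, for $t\ge1$, by adding two voters with ballot $Y$ and quotas $t-1$ and $t$. An instance is \emph{regular} if all candidates have the same number of supporters.

Steps~1 and~2 show that it is NP-hard to decide whether a regular quota instance has a solution, in each of the two domains. Steps~3 and~4 reduce this problem to the $w$-Thiele rule.

\paragraph{Step 1: Totally Balanced Quota Instances.}
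We reduce from graph $3$-colouring~\cite{GJ79}. Let the edges be $e_1,\dots,e_r$, and put $k=5r$. For each edge $e_i$, create three groups of candidates: $L_i$ of size two, $Q_i$ of size six, and $R_i$ of size two. Place the groups on a line in the order $L_1,Q_1,R_1,L_2,\dots$, and impose two kinds of requirements.
\begin{itemize}
\item[(a)] The set $L_i\cup Q_i\cup R_i$ contains exactly five members of $W$.
\item[(b)] For five designated candidates $q_0,\dots,q_4$ of $Q_i$, each of the four pairs $\{q_0,q_j\}$ contains exactly one member of $W$.
\end{itemize}
The sixth candidate of $Q_i$ is unconstrained by~(b). So~(b) allows exactly the values $|W\cap Q_i|\in\{1,2,4,5\}$.

Assign the gap between $L_i$ and $Q_i$ to one endpoint of $e_i$, with \emph{base} $5(i-1)$. Assign the gap between $Q_i$ and $R_i$ to the other endpoint, with base $5(i-1)+3$. The \emph{value} of a gap is the number of members of $W$ to its left, minus its base. Under~(a), the two gaps of $e_i$ have values $|W\cap L_i|$ and $2-|W\cap R_i|$. Both lie in $\{0,1,2\}$, and the second minus the first is $|W\cap Q_i|-3$. Therefore~(a) and~(b) allow exactly the pairs of distinct values in $\{0,1,2\}$. We add a third requirement.
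\begin{itemize}
\item[(c)] Between any two gaps assigned to the same vertex, the number of members of $W$ equals the difference of their bases.
\end{itemize}
This says that all gaps of a vertex have the same value. So a solution exists if and only if the graph is $3$-colourable. To make the instance regular, add voters with singleton ballots and quota $0$, which every committee satisfies.

Suppose that the approval graph has an induced cycle of length at least six. A singleton voter cannot lie on it. Suppose that a voter from~(b), with ballot $\{q_0,q_j\}$, lies on it. The other neighbour of $q_j$ on the cycle also approves $q_0$, so the cycle has a chord. Hence all voters on the cycle come from~(a) or~(c), and they approve intervals of the line. But then both neighbours of the leftmost candidate on the cycle approve the second leftmost one, which again gives a chord. So the profile is totally balanced.

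\paragraph{Step 2: Possibly Single-Crossing Quota Instances.}
We reduce from $2$-colouring a family of triples so that no triple is monochromatic, which is NP-complete~\cite{Lov73}. Place one \emph{site} in the plane for each element, on the row $y=0$. For the $i$-th triple, place three sites on the row $y=i$, one for each of its elements. Let $k$ be the number of sites.

We choose the sites one at a time, avoiding the $x$-coordinates of earlier sites and all non-horizontal lines through two earlier sites. Integer coordinates of size $O(k^2)$ suffice. The sites then have distinct $x$-coordinates, and no non-horizontal line contains three of them. The \emph{constraint lines} are the rows $y=i\ge1$, and the lines that join a site of a triple to the site of the corresponding element.

Replace each site $p$ by two candidates $p^{\pm}=p\pm\delta(\eta,1)$. Choose $\eta>0$ so small that $\eta|\sigma|<1$ for the slope $\sigma$ of every constraint line. Then choose $\delta>0$ so small that the pairs are consecutive from left to right, and each constraint line separates only the pairs whose sites lie on it. The set $Y_\ell$ of candidates above a constraint line $\ell$ consists of the pairs of the $n_\ell$ sites strictly above $\ell$, together with $p^+$ for every site $p$ on $\ell$. We impose three kinds of requirements.
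\begin{itemize}
\item For each $i\le k$, the $i$ leftmost pairs contain exactly $i$ members of $W$.
\item For each joining line $\ell$, we have $|Y_\ell\cap W|=n_\ell+1$.
\item For each row $\ell$ of a triple, we have $|Y_\ell\cap W|\in\{n_\ell+1,n_\ell+2\}$.
\end{itemize}
The first says that $W$ contains exactly one candidate of each pair, so it colours every site $+$ or $-$. The second says that each site of a triple has the colour opposite to that of its element. The third says that no triple is monochromatic. So a solution exists if and only if the family is $2$-colourable.

To make the instance regular, consider each two candidates that are consecutive from left to right. If their numbers of supporters differ by $\Delta$, add $\Delta$ voters who approve the prefix or suffix that contains the less supported one but not the other. Give such a voter $v$ the quota $\lfloor|A_v|/2\rfloor$. Every solution satisfies these quotas.

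Every ballot now has the form $\{c:\langle(\cos\theta,\sin\theta),c\rangle\ge\beta\}$ with $\theta\in[0,\pi]$. Order the voters by $\theta$. Two candidates $c$ and $d$ have different $x$-coordinates, so $\langle(\cos\theta,\sin\theta),c-d\rangle$ changes sign exactly once on $[0,\pi]$. It is positive for voters in $V_c\setminus V_d$ and negative for voters in $V_d\setminus V_c$. So the profile is possibly single-crossing.

\paragraph{Step 3: Equalizing the Quotas.}
Take one of the regular instances above, in which each candidate has $s$ supporters. We add new voters, who approve no old candidate and have quota $0$. We also add a set $F$ of new candidates, each with more than $s$ supporters. We do this so that, for some integer $D\ge0$,
\begin{equation}\label{eq:pad}
  \text{every old voter has } |A_v\cap F|=D-t_v,\quad\text{and every new voter has } |A_v\cap F|\in\{D,D+1\}.
\end{equation}

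In the totally balanced case, let $D=\max_vt_v$. For each old voter $v$, add $D+1$ candidates, of which $v$ approves $D-t_v$. Add also $s+1$ voters who approve exactly these $D+1$ candidates. Removing $v$ separates these new vertices from the rest of the approval graph, and the ballots restricted to these candidates are nested. So no induced cycle of length at least six appears.

In the single-crossing case, add $s+1$ new voters at each end of the voter order. Consider each two consecutive voters whose quotas differ by $\Delta>0$. Add $\Delta$ candidates, supported by the prefix or suffix of voters that contains the one with the smaller quota but not the other. Then $|A_v\cap F|+t_v$ has the same value $D$ for all voters, which gives~\eqref{eq:pad}. Every new candidate is supported by the $s+1$ voters at one end. A candidate supported by a prefix or a suffix satisfies the single-crossing condition with every other candidate, so the profile stays in the domain.

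In both cases, set the committee size to $k+|F|$. The AV-winning committees are exactly those that contain $F$. Call a committee \emph{level} if it contains $F$ and every voter approves $D$ or $D+1$ of its members. By~\eqref{eq:pad}, a level committee exists if and only if the quota instance has a solution.

\paragraph{Step 4: From Level Committees to the Thiele Rule.}
Let $f(j)=w_1+\dots+w_j$. Since $w$ is strictly decreasing,
\[
  f(j)\le f(D)+w_{D+1}(j-D),
\]
with equality exactly when $j\in\{D,D+1\}$. Summing over the $n$ voters of the final profile gives
\[
  \score(W)\le n\big(f(D)-Dw_{D+1}\big)+w_{D+1}\sum_{c\in W}|V_c|.
\]
As $w_{D+1}>0$, the right-hand side is largest exactly when $F\subseteq W$. So a committee attains the maximum of the right-hand side as its score if and only if it is level. If a level committee exists, then every winning committee is level. Computing one winning committee and testing whether it is level therefore decides the quota instance.
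\end{proof}

\section{Conclusion}

On VI and CI profiles, and on all Circularly Consistent profiles with a given arrangement, Generalized Thiele rules can be computed combinatorially with a number of arithmetic operations that is nearly linear in the size of the approval matrix. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes PAV on all possibly single-crossing profiles or on all totally balanced profiles, although their intersection is tractable.

We leave two questions open. The first is whether a consistent arrangement can be found in polynomial time for every Circularly Consistent profile. This would make the combinatorial algorithm available on the whole domain without a witness. The second concerns bit complexity. Our bound counts arithmetic operations, and the integer weights for PAV have $\Theta(k)$ bits. We do not know whether PAV can be computed exactly on these domains with a nearly linear number of bit operations.

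\end{document}
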